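\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage{amsmath,amssymb,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\QHD}{\(\mathbb{Q}\)HD\xspace}

\begin{document}

\title[Nodes and Milnor numbers]{Nodes and Milnor numbers of smoothings of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal surface singularity with a \(\QQ\)-Gorenstein smoothing of Milnor number \(\mu\) has at most \(10\mu+9\) nodes in its minimal good resolution graph. The bound \(\mu+1\), suggested by the case of rational homology disks, is false. An arbitrary smoothing of Milnor number \(\mu\) forces the existence of a partial resolution with at most \(\mu\) exceptional curves whose singular points have at most fifteen nodes each. This number of curves is optimal for every \(\mu\).
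\end{abstract}

\maketitle

\section{Introduction}

Let \(\pi\colon(\cX,0)\to(\Delta,0)\) be a smoothing of a normal complex surface singularity \((X,0)\), with Milnor fiber \(M\) and Milnor number \(\mu=b_2(M)\). Greuel--Steenbrink~\cite{GS} proved that \(b_1(M)=0\), so the Euler characteristic of \(M\) is \(e(M)=\mu+1\). We call \(\pi\) \emph{\(\QQ\)-Gorenstein} if \(K_{\cX}\) is \(\QQ\)-Cartier; nothing is required of the index-one cover. By a \emph{node} of \((X,0)\) we mean a vertex of valency at least three in its minimal good resolution graph \(\Gamma\). A node is \emph{dihedral} if it is rational, has valency three, and is adjacent to two rational leaves of weight \(-2\).

The smoothings with \(\mu=0\) are the rational homology disk (\QHD) smoothings. The weighted homogeneous singularities that admit one were studied by Wahl~\cite{Wahl81}, and their graphs were determined by Stipsicz--Szab\'o--Wahl~\cite{SSW} and Bhupal--Stipsicz~\cite{BS}. Wahl conjectured that there are no other examples. Beke--Park--Shin--Stipsicz~\cite[Theorem~1.1]{BPSS} settled this by showing that \(\mu=0\) forces \((X,0)\) to have at most one node. Park--Shin~\cite{PS} gave a second proof. Both papers also show that every \QHD smoothing is \(\QQ\)-Gorenstein.

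These proofs estimate the dimension of a smoothing component. The estimate separates one node from two, but it does not improve as more nodes are added. We use the stable limit of the smoothing instead, and obtain a bound for every Milnor number. Rationality is not assumed.

\begin{theorem}\label{thm:main}
A normal surface singularity with a \(\QQ\)-Gorenstein smoothing of Milnor number \(\mu\) has at most \(10\mu+9\) nodes. At most \(4\mu+3\) of them are not dihedral.
\end{theorem}

The case \(\mu=0\) might suggest that the correct bound is \(\mu+1\). This fails at the first step.

\begin{proposition}\label{prop:three}
There is a rational surface singularity with three nodes which has a \(\QQ\)-Gorenstein smoothing of Milnor number one.
\end{proposition}

Without the \(\QQ\)-Gorenstein hypothesis the number of nodes is unbounded already for \(\mu=1\), because one very negative curve can pass through any number of points with \QHD smoothings. The next theorem shows that nodes can accumulate only in this way, along the curves of a partial resolution. A \emph{partial resolution} is a proper morphism \(X'\to X\) from a normal surface which is an isomorphism over \(X-\{0\}\).

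\begin{theorem}\label{thm:general}
Suppose that \((X,0)\) has a smoothing of Milnor number \(\mu\). Then it has a partial resolution with \(m\) exceptional curves, whose singular points \(y_i\) have smoothings of Milnor numbers \(\mu_i\), such that
\[
 m+\sum_i\mu_i=\mu
\]
and each \(y_i\) has at most \(12\mu_i+7\) nodes.
\end{theorem}

Resolving the points \(y_i\) further gives two consequences.

\begin{corollary}\label{cor:optimal}
If \((X,0)\) has a smoothing of Milnor number \(\mu\), then it has a partial resolution with at most \(\mu\) exceptional curves on which every singular point has at most \(15\) nodes. For every \(\mu\ge1\), the number of curves cannot be lowered to \(\mu-1\), even if \(15\) is replaced by an arbitrary function of \(\mu\).
\end{corollary}

\begin{corollary}\label{cor:qhd}
If \((X,0)\) has a smoothing of Milnor number \(\mu\), then it has a partial resolution with at most \(10\mu\) exceptional curves on which every singular point is a quotient singularity or has a \QHD smoothing. By \cite{BPSS,PS}, all these points are weighted homogeneous.
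\end{corollary}

\begin{remark*}
Apart from the number of curves in Corollary~\ref{cor:optimal}, we do not claim that the constants are optimal. In particular, our estimates do not recover the sharp bound of \cite{BPSS} at \(\mu=0\). That theorem is used only for the last sentence of Corollary~\ref{cor:qhd}.
\end{remark*}

\subsection{Outline of the proof}

After a base change, the smoothing has a relative canonical model, as in Koll\'ar--Shepherd-Barron~\cite{KSB}. The normalization of its central fiber consists of a partial resolution \((S_0,B_0)\) of \(X\) and projective log surfaces \((S_v,B_v)\), \(1\le v\le k\). In Section~\ref{sec:limits} we reduce to the case where \(B_0\) is the whole exceptional curve of \(S_0\). Each projective surface contributes an integer \(e_v\ge1\) to \(e(M)\), and
\[
 \sum_v e_v\le\mu+1.
\]
This use of Euler characteristics and the orbifold Bogomolov--Miyaoka--Yau inequality is borrowed from the solution of the \(\mu\)-constant problem in \cite{OAI}. There the sum vanishes; here we must measure how complicated a component with small positive \(e_v\) can be.

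We do not bound the number \(n_v\) of components of \(B_v\) on each surface separately. In Section~\ref{sec:forms} we count zeros of logarithmic one-forms, in the spirit of Castelnuovo and de Franchis, and obtain only the relative bound
\[
 n_v-b_2(S_v)\le 2e_v+2.
\]
In Section~\ref{sec:count} the gluing of the surfaces shows that \(\sum_v b_2(S_v)\) is at most about half of \(\sum_v n_v\). Together the two estimates bound the number of components of \(B_0\), and hence the number of nodes. Section~\ref{sec:proofs} deduces the statements above and constructs the examples.

\section{Stable limits and local Milnor fibers}
\label{sec:limits}

\subsection{The stable limit}

By Looijenga~\cite[Appendix]{Loo}, the smoothing \(\pi\) is the germ of a projective family over an algebraic curve. A finite base change preserves \(X\), \(M\), and the \(\QQ\)-Gorenstein property. After such a base change, semistable reduction and the semistable minimal model program \cite[Chapter~7]{KM} give a projective morphism \(\varphi\colon\cZ\to\cX\) with the following properties:
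\begin{enumerate}
\item \(\varphi\) is an isomorphism over \(\cX-\{0\}\), and \(K_{\cZ}\) is \(\varphi\)-ample;
\item \(\cZ\) has canonical singularities, its central fiber \(Z\) is reduced, and \((\cZ,Z)\) is log canonical.
\end{enumerate}
We call \(Z\) the \emph{stable limit}. The threefold \(\cZ\) has rational singularities, and \(Z\) is Cohen--Macaulay and semi-log canonical. Write \(Z=T_0\cup T_1\cup\dots\cup T_k\), where \(T_0\) is the strict transform of \(X\), and put \(Y=\varphi^{-1}(0)\).

By Grauert--Riemenschneider vanishing and duality, a normal isolated threefold singularity is Cohen--Macaulay exactly when \(R^1\) of the structure sheaf of a resolution vanishes. Since \(\cX\) is Cohen--Macaulay, this and the exponential sequence give
\begin{equation}\label{eq:R1}
 R^1\varphi_*\cO_{\cZ}=0,\qquad H^1(Y,\QQ)=0.
\end{equation}

Let \(D\subset Y\) be the non-normal locus of \(Z\). Let \(S_v\) be the normalization of \(T_v\), let \(B_v\subset S_v\) be the preimage of \(D\), and put \((S,B)=\bigsqcup_{v\ge0}(S_v,B_v)\). This pair is log canonical, and \(K_S+B\) is the pullback of \(K_{\cZ}\). The surface \(Z\) is obtained from \(S\) by gluing along an involution \(\tau\) of the normalization \(B^\nu\) of \(B\), and \(\tau\) preserves the different; see \cite[Sections~5.1--5.2]{Kol}. We call a fixed point of \(\tau\) a \emph{fold}.

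By \cite[Theorem~4.15]{KM}, the surface \(S\) has quotient singularities along \(B\), and the germs of \((S,B)\) at points of \(B\) are of three kinds.
\begin{itemize}
\item A \emph{plt point} is a diagonal cyclic quotient of \((\CC^2,(x=0))\).
\item A \emph{corner} is a diagonal cyclic quotient of \((\CC^2,(xy=0))\).
\item A \emph{fork} is a quotient of a corner by an involution which is free off the point and exchanges the two branches. On the minimal resolution, the single branch meets one end of a chain, and the curve at the other end meets two \((-2)\)-leaves.
\end{itemize}
The different has coefficient less than one in the first case, and one in the other two. A punctured neighborhood of a point \(p\in D\) in \(Z\) is connected, since \(Z\) is Cohen--Macaulay. Hence the germs over \(p\), with their branches paired by \(\tau\), form one of the following configurations:
\begin{enumerate}
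\item[(P)] two plt points, or one plt point whose branch is a fold;
\item[(C)] a cycle of \(c_p\ge1\) corners;
\item[(I)] a chain containing \(c_p\ge0\) corners, each of whose two ends is a fork or a fold.
\end{enumerate}
In case (I) with \(c_p=0\), we have either two forks or one fork whose branch is a fold.

\subsection{Local Milnor fibers}

For \(p\in Z\), let \(M_p\) be the Milnor fiber of \(\cZ\to\Delta\) at \(p\), and put \(e_p=e(M_p)\). At a normal point of \(Z\) we have \(e_p=1+b_2(M_p)\) by \cite{GS}. At all but finitely many points of \(D\), the family is \((xy=t^j)\subset\CC^3\times\Delta\), and \(e_p=0\). The following lemma says that short configurations cost Euler characteristic. The bound on \(b_1\) in its proof is of the kind proved for hypersurfaces by van Straten~\cite{vS}.

\begin{lemma}\label{lem:local}
For every \(p\in D\) we have \(e_p\ge0\). Suppose that \(e_p=0\). In case \textup{(P)} there is no fold. In case \textup{(C)} we have \(c_p\ge3\). In case \textup{(I)} we have \(c_p\ge1\), and \(c_p\ge2\) if both ends are folds.
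\end{lemma}

\begin{proof}
Since \(M_p\) is a Stein domain, \(H^1(M_p)\) injects into \(H^1(\partial M_p)\) and \(b_3(M_p)=0\); coefficients are rational. To obtain \(\partial M_p\), take the links of the germs over \(p\) and remove tubular neighborhoods of the branches of \(B\). This leaves a solid torus for a plt point, a thickened torus for a corner, and the orientable interval bundle over the Klein bottle for a fork. Then glue the boundary tori in pairs, and close off the torus of each fold with another copy of that interval bundle. In particular \(M_p\) is connected. Let \(\Theta\) be one of the boundary tori.

In cases (P) and (I), the torus \(\Theta\) cuts \(\partial M_p\) into two pieces. The first cohomology of each has dimension one and injects into \(H^1(\Theta)\). Hence \(H^1(M_p)\) injects into \(H^1(\Theta)\) and \(b_1(M_p)\le1\).

In case (C), the manifold \(\partial M_p\) is a torus bundle over the circle with fiber \(\Theta\). The sections of \(\omega_Z\) are the sections of \(\omega_S(B)\) whose residue on \(B^\nu\) is \(\tau\)-anti-invariant \cite[Proposition~5.8]{Kol}. Choose anti-invariant one-forms on the branches with simple poles, having residues \(1\) and \(-1\) alternately around the cycle. They define a local section of \(\omega_B\), which lifts to \(\omega_S(B)\), descends to \(\omega_Z\), and lifts to \(\omega_{\cZ}\). The resulting holomorphic two-form on \(M_p\) has nonzero period over \(\Theta\). Thus \([\Theta]\ne0\) in \(H_2(M_p)\). By duality, the class in \(H^1(\partial M_p)\) dual to \(\Theta\) does not extend to \(M_p\). This class spans the kernel of the restriction to \(\Theta\). So \(H^1(M_p)\) again injects into \(H^1(\Theta)\), and we have \(b_1(M_p)\le2\) and \(b_2(M_p)\ge1\).

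It follows that \(e_p\ge0\). Equality requires \(b_1(M_p)=2\) in case (C), and \(b_1(M_p)=1\) otherwise.

We next show that there are at least \(b_1(M_p)+1\) germs over \(p\). The torus \(\Theta\) lies in the smooth part of \(Z\), so the monodromy is trivial on it, and therefore on \(H^1(M_p)\). For a good neighborhood \(\mathcal U\) of \(p\) in \(\cZ\), the Wang sequence gives \(b_1(\mathcal U-Z)=b_1(M_p)+1\). Let \(\mathcal W\) be a projective resolution of \(\mathcal U\) which is an isomorphism off \(Z\). Then \(H^1(\mathcal W)=0\), because \(\mathcal U\) has rational singularities. Hence \(H^1(\mathcal U-Z)\) is the space of relations in \(H^2(\mathcal W)\) among the components of the central fiber. The exceptional components are independent by the negativity lemma, which proves the claim.

This gives every assertion, except that we must still exclude a chain of two forks with no corner. Take the index-one cover of \((\cZ,p)\). It is cyclic and \'etale off \(p\), it again has property (2) above, and it multiplies \(e_p\) by its degree. On the cover the canonical class is Cartier, and no germ over the central point is plt. A fork has index two, and a form with a simple pole at a fold cannot be anti-invariant. So these germs form a cycle. The covering group has two orbits of corners, and each corner is fixed by an element exchanging its branches. A cyclic group of symmetries of a polygon which contains a reflection has order two. The cycle therefore has two corners, and case (C) gives \(e_p>0\).
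\end{proof}

\subsection{Primitive smoothings}

We call the smoothing \emph{primitive} if every exceptional curve of \(S_0\to X\) lies in \(B_0\).

\begin{lemma}\label{lem:QG}
Suppose that \(\pi\) is \(\QQ\)-Gorenstein, and write \(K_{\cZ}=\varphi^*K_{\cX}-\sum_{v\ge1}a_vT_v\). Then every \(a_v\) is positive, and every curve in \(Y\) lies in some \(T_v\) with \(v\ge1\). In particular \(\pi\) is primitive.
\end{lemma}

\begin{proof}
The negativity lemma gives \(a_v\ge0\). Every curve in \(Y\) has negative intersection with \(\sum a_vT_v\), so it lies in the support of this divisor.
\end{proof}

\begin{proposition}\label{prop:reduction}
There is a partial resolution \(X'\to X\) with \(m\) exceptional curves, whose singular points \(y_i\) have primitive smoothings of Milnor numbers \(\mu_i\), such that \(\mu=m+\sum_i\mu_i\).
\end{proposition}

\begin{proof}
Let \(\Sigma_i\) be the connected components of \(T_1\cup\dots\cup T_k\cup\operatorname{Sing}Z\). The preimage of \(\Sigma_i\) in \(S_0\) consists of points and exceptional curves, so \(\Sigma_i\) has arbitrarily small strongly pseudoconvex neighborhoods in \(Z\). By Riemenschneider~\cite{Rie}, a family over a disc with strongly pseudoconvex central fiber is holomorphically convex on a suitable neighborhood of the exceptional set of that fiber. All compact curves of \(\cZ\) lie in \(Y\), so the Remmert reduction of such a neighborhood contracts exactly \(\Sigma_i\) to a point \(y_i\). We obtain a factorization
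\[
 \cZ\xrightarrow{\ \psi\ }\cX'\xrightarrow{\ \varphi'\ }\cX
\]
in which \(\cX'\) is normal and \(C=\varphi'^{-1}(0)\) has dimension at most one.

Since \(R^2\varphi'_*\) vanishes on coherent sheaves, \eqref{eq:R1} and the Leray spectral sequence give \(R^1\psi_*\cO_{\cZ}=0\) and \(R^1\varphi'_*\cO_{\cX'}=0\). The first vanishing shows that \(\cX'\) is Cohen--Macaulay. Its central fiber \(X'\) is smooth away from the \(y_i\), and is therefore normal. Near \(y_i\), the morphism \(\psi\) gives the stable limit of the smoothing \((\cX',y_i)\), which is primitive by the choice of \(\Sigma_i\). The second vanishing gives \(H^1(C,\QQ)=0\). Hence \(\mu+1=e(C)+\sum\mu_i=1+m+\sum\mu_i\).
\end{proof}

For a primitive smoothing, let \(n\) be the number of components of \(B_0\), and let \(\delta\) be the number of forks on \(S_0\).

\begin{lemma}\label{lem:nodes}
Suppose that \(\pi\) is primitive. If \(n>0\), then \(S_0\) has only quotient singularities, and \((X,0)\) has at most \(n+\delta\) nodes, of which at most \(n\) are not dihedral. If \(n=0\), then \((X,0)\) has at most two nodes, and it has a partial resolution with at most one exceptional curve and only quotient singularities.
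\end{lemma}

\begin{proof}
Let \(n>0\). All singular points of \(S_0\) lie on \(B_0\). Resolve them minimally and blow up the remaining self-crossings of components of \(B_0\). On this good resolution of \(X\), a vertex of valency at least three is a component of \(B_0\) or the branching curve over a fork. Passing to the minimal good resolution does not increase valencies, and a branching curve over a fork that remains a node is dihedral.

If \(n=0\), then \(S_0=X\) is log canonical. We use the classification in \cite[Theorem~4.7]{KM}. For a quotient singularity nothing needs to be extracted. For a simple elliptic or cusp singularity, extract one curve of the minimal resolution. In the remaining cases the graph has one or two nodes, and we extract one of them.
\end{proof}

\section{Zeros of logarithmic one-forms}
\label{sec:forms}

In this section \((S,B)\) is any connected projective log canonical surface pair with \(B\) reduced and \(K_S+B\) ample. Put \(\rho=b_2(S)\) and \(h=b_1(S)\), and fix an integer \(e\ge e(S-B)\).

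\begin{proposition}\label{prop:surface}
The following statements hold.
\begin{enumerate}
\item \(e\ge1\).
\item If \(B\) has \(n\) components, then \(n-\rho+h/2\le2e+2\).
\item Let \(B'\) be a connected union of \(n'\ge1\) components of \(B\), and let \(c'\) be the number of corners with both branches in \(B'\). Then
\[
 \rho\ge2n'-c'-e-2.
\]
\end{enumerate}
\end{proposition}

Let \((\widehat S,\widehat B)\to(S,B)\) be a dlt modification. Then \(L=K_{\widehat S}+\widehat B\) is nef and big. The surface \(\widehat S\) has quotient singularities, and \(\widehat B\) has normal crossings in local uniformizing charts. So the reflexive sheaf \(\Omega\) of one-forms with logarithmic poles along \(\widehat B\) is an orbifold vector bundle. Its first Chern class is \(L\), and \(c_2(\Omega)\) is the orbifold Euler characteristic of \(\widehat S-\widehat B\). The orbifold Bogomolov--Miyaoka--Yau inequality \cite{Meg,Lan} gives
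\begin{equation}\label{eq:BMY}
 0<L^2/3\le c_2(\Omega)\le e.
\end{equation}

\begin{lemma}\label{lem:zeros}
No nonzero section of \(\Omega\) vanishes at \(e+1\) very general points of \(\widehat S\).
\end{lemma}

\begin{proof}
Let \(\eta\) be a nonzero section vanishing at very general points \(x_1,\dots,x_j\). Let \(A\) be the divisorial part of its zero locus, and let \(W\) be the finite zero scheme of the induced section of \(\Omega(-A)\). In the orbifold sense,
\[
 c_2(\Omega)=\deg W+LA-A^2.
\]
By Bogomolov--Sommese vanishing \cite[Theorem~7.2]{GKKP}, the sheaf \(\Omega\) has no big subsheaf of rank one. Hence \(A\) is not big. So \(A^2\le0\), and no component of \(A\) has positive square.

A point \(x_i\) outside \(A\) contributes at least one to \(\deg W\). Suppose that \(x_i\) lies on a component \(C\) of \(A\). Only countably many curves do not move, so \(C\) moves. Thus \(C^2=0\), and \(C\) is a fiber of a morphism with connected fibers from \(\widehat S\) onto a smooth curve. There are only countably many such fibrations. Therefore \(C\) is a general fiber: it avoids the singular points of \(\widehat S\) and the other points \(x_{i'}\). It follows that \(LC\) is a positive integer. Since \(L\) is nef, we obtain \(j\le\deg W+LA\le c_2(\Omega)\le e\).
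\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
Part (1) is contained in \eqref{eq:BMY}.

Let \(\widetilde S\) be a log resolution dominating \(\widehat S\). For a union \(B'\) of \(n'\) components of \(B\), let \(\widetilde B'\) be its reduced preimage, and put \(U=\widetilde S-\widetilde B'\). Let \(q\) be the dimension of the space of relations among the components of \(\widetilde B'\) in \(H^2(\widetilde S,\QQ)\). The numerical pullbacks of the components of \(B'\) are supported on \(\widetilde B'\), and their classes lie in the image of \(H^2(S,\QQ)\). Hence \(q\ge n'-\rho\).

We use the following facts from Deligne~\cite{Del}. Logarithmic \(i\)-forms on \((\widetilde S,\widetilde B')\) map isomorphically onto \(F^iH^i(U,\CC)\). Moreover,
\[
 \dim F^1H^1(U)=h^{1,0}(\widetilde S)+q,\qquad b_1(U)=2h^{1,0}(\widetilde S)+q,
\]
and \(\dim\operatorname{Gr}^W_4H^2(U)\) is the first Betti number of the dual graph of \(\widetilde B'\). By reflexivity, the logarithmic one-forms are sections of \(\Omega\).

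For (2), take \(B'=B\). Since \(S\) is normal, \(h\le2h^{1,0}(\widetilde S)\). So \(\Omega\) has at least \(n-\rho+h/2\) independent sections. Vanishing at a point imposes at most two conditions, and Lemma~\ref{lem:zeros} gives the bound.

For (3), the dual graph of \(\widetilde B'\) has first Betti number \(\ell'=c'-n'+1\). It suffices to prove that \(q\le\ell'+e+1\). The space \(P=F^1\cap\overline{F^1}\subset H^1(U,\CC)\) has dimension at least \(q\), and we may assume that it contains a form \(\eta_0\ne0\). Multiplication by \(\eta_0\) sends \(P\) into \(F^2\cap\overline{F^2}\subset H^2(U,\CC)\), which injects into \(\operatorname{Gr}^W_4H^2(U)\). So the forms \(\eta\in P\) with \(\eta\wedge\eta_0=0\) make up a space of dimension at least \(q-\ell'\). They are pointwise proportional to \(\eta_0\), so vanishing at a general point imposes only one condition on them. Lemma~\ref{lem:zeros} gives \(q-\ell'\le e+1\).
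\end{proof}

\section{A bound on the number of nodes}
\label{sec:count}

We return to the notation of Section~\ref{sec:limits}, and assume that \(\pi\) is primitive with \(n>0\). Let \(\ell\) be the first Betti number of \(\Gamma\).

\begin{theorem}\label{thm:technical}
We have
\begin{equation}\label{eq:primitive}
 n+\delta/2+4\ell\le6\mu+4.
\end{equation}
If \(\pi\) is \(\QQ\)-Gorenstein, then also
\begin{equation}\label{eq:QG}
 n+\delta/2\le5\mu+5,\qquad n\le4\mu+3.
\end{equation}
\end{theorem}

\subsection{The basic inequality}

For \(v\ge0\), let \(n_v\) be the number of components of \(B_v\), let \(g_v\) be the sum of their geometric genera, and let \(c_v\) be the number of corners on \(S_v\). Thus \(n_0=n\) and \(c_0=n-1+\ell\). For \(v\ge1\), put
\[
 \rho_v=b_2(S_v),\qquad h_v=b_1(S_v),\qquad e_v=e(S_v-B_v)+\sum_{p\in S_v-B_v}b_2(M_p).
\]
From now on, sums over \(v\) run from \(1\) to \(k\). Put \(Q=\sum_{p\in D}e_p\), which is nonnegative by Lemma~\ref{lem:local}. The number \(e(M)\) is the integral of the function \(p\mapsto e_p\) over \(Y\) with respect to the Euler characteristic. By primitivity, \(Y\) is the disjoint union of \(D\) and the surfaces \(S_v-B_v\) with \(v\ge1\). Together with Proposition~\ref{prop:surface}(1), this gives
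\begin{equation}\label{eq:budget}
 \sum e_v+Q=\mu+1,\qquad k\le\sum e_v.
\end{equation}

On a resolution of \(S_v\), let \(A_p\) be the exceptional curve over a point \(p\). The cohomology sequence of the resolution gives \(b_3(S_v)\le h_v+\sum_pb_1(A_p)\). For \(p\in B_v\) we have \(b_1(A_p)=0\). For other points, \(b_1(A_p)=b_1(\partial M_p)\le b_2(M_p)\), because \(b_1(M_p)=0\). Since \(e(B_v)=2n_v-2g_v-c_v\), we obtain
\begin{equation}\label{eq:component}
 e_v\ge2+\rho_v-2n_v+c_v+2g_v-2h_v.
\end{equation}

We describe the gluing by the following numbers:
\begin{itemize}
\item \(s\) is the number of pairs of components of \(B^\nu\) exchanged by \(\tau\), and \(r\) is the number of components preserved by \(\tau\);
\item \(c\) is the total number of corners, and \(f\) is the number of folds;
\item \(z\) is the number of points of type (C), and \(u\) is the number of points of type (I) with two forks.
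\end{itemize}
Then
\begin{equation}\label{eq:pairs}
 n+\sum n_v=2s+r.
\end{equation}
Finally, put \(\gamma=2\sum(g_v-h_v)+f-2r\).

\begin{lemma}\label{lem:gluing}
We have
\[
 z\ge s-k+\ell,\qquad\gamma\ge0,\qquad \delta/2\le r+u+\gamma+\sum h_v/2.
\]
\end{lemma}

\begin{proof}
The finite morphism from \(\overline Y=B_0\sqcup S_1\sqcup\dots\sqcup S_k\) to \(Y\) is an isomorphism over \(Y-D\), and the preimage of \(D\) is \(B\). By \eqref{eq:R1}, its Mayer--Vietoris sequence gives \(b_0(B)-b_0(D)=k\) and an injection of mixed Hodge structures
\begin{equation}\label{eq:MV}
 H^1(\overline Y)\oplus H^1(D)\hookrightarrow H^1(B).
\end{equation}

For a projective curve, write \(w=\dim W_0H^1\). Then \(b_0-w\) is the number of components, minus the sum over all points of the number of branches less one. The curve \(D\) has \(c_p\) branches at a point of type (C), it has \(c_p+1\) at a point of type (I), and one otherwise. Hence
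\[
 b_0(B)-w(B)=2s+r-c,\qquad b_0(D)-w(D)=s+r-c+z.
\]
Thus \(z=s-k+w(B)-w(D)\). The weight zero part of \eqref{eq:MV} gives \(w(B)-w(D)\ge w(B_0)=\ell\), which proves the first inequality.

Let \(g_D\) be the sum of the geometric genera of the components of \(D\). The Hurwitz formula for the double cover \(B^\nu\to B^\nu/\tau\) reads
\begin{equation}\label{eq:Hurwitz}
 4g_D=2r-f+2g_0+2\sum g_v.
\end{equation}
Since \(S_v\) is normal, \(H^1(S_v)\) is pure of weight one. So the weight one part of \eqref{eq:MV} gives \(\sum h_v+2g_D\le2\sum g_v\). By \eqref{eq:Hurwitz}, this says that \(\gamma\ge2g_0\ge0\).

Now use \(g_D\ge0\) and \(2g_0\le\gamma\) in \eqref{eq:Hurwitz}, and eliminate \(\sum g_v\) by the definition of \(\gamma\). The result is \(f\le2r+\gamma+\sum h_v\). Every fork is an end of a chain whose other end is a fork or a fold, so \(\delta\le f+2u\). The last inequality follows.
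\end{proof}

Summing \eqref{eq:component}, and using \eqref{eq:pairs} and \(\sum c_v=c-n+1-\ell\), gives the basic inequality
\begin{equation}\label{eq:basic}
 \sum e_v\ge1+2k+n+\sum\rho_v-4s+(c-f)-\ell+\gamma.
\end{equation}
We claim that \(c+2Q\ge3z+f+u\). A point with \(e_p=0\) contributes at least as much to \(c\) as to the right-hand side, by Lemma~\ref{lem:local}. At any other point the shortfall is at most two. This proves the claim. Inserting it and \(z\ge s-k+\ell\) into \eqref{eq:basic}, we find
\begin{equation}\label{eq:master}
 n+\sum\rho_v-s+2\ell+u+\gamma\le\sum(e_v+1)+2Q-1.
\end{equation}

\subsection{Primitive smoothings}

\begin{lemma}\label{lem:twice}
For \(v\ge1\), we have \(n_v-2\rho_v+h_v/2\le4e_v-2\).
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:surface}(2), the left-hand side is at most \(2e_v+2-\rho_v\). This suffices unless \(e_v=\rho_v=1\). In that case \(h_v=0\). Indeed, a nonzero class \(\alpha\in H^1(S_v,\CC)\) of type \((1,0)\) would give a nonzero class \(\alpha\cup\overline\alpha\) of square zero, independent of an ample class. Also, any two components of \(B_v\) meet, so \(c_v\ge\binom{n_v}2\). Then \eqref{eq:component} gives \(1\ge(n_v-2)(n_v-3)/2\), and so \(n_v\le4\).
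\end{proof}

\begin{proof}[Proof of \eqref{eq:primitive}]
Double \eqref{eq:master} and eliminate \(2s\) by \eqref{eq:pairs}:
\[
 n+4\ell+r+2u+2\gamma\le\sum(2e_v+2+n_v-2\rho_v)+4Q-2.
\]
Add \(\sum h_v/2\) to both sides. Lemmas~\ref{lem:gluing} and \ref{lem:twice}, together with \eqref{eq:budget}, give
\[
 n+4\ell+\delta/2\le6\sum e_v+4Q-2\le6\mu+4.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{\(\QQ\)}{Q}-Gorenstein smoothings}

\begin{proof}[Proof of the first inequality in \eqref{eq:QG}]
Proposition~\ref{prop:surface}(2) and \eqref{eq:pairs} give
\[
 n+\sum\rho_v\ge2s+r+\sum(h_v/2-2e_v-2).
\]
By \eqref{eq:master} and Lemma~\ref{lem:gluing},
\[
 s+\delta/2\le3\sum e_v+3k+2Q-1.
\]
By Lemma~\ref{lem:QG}, each component of \(B_0\) is glued to a curve on some \(S_v\) with \(v\ge1\). The same lemma shows that the connected set \(Y=T_1\cup\dots\cup T_k\) is the support of an effective Cartier divisor on the Cohen--Macaulay threefold \(\cZ\). It is therefore connected in codimension one, which requires at least \(k-1\) further pairs of curves. Thus \(s\ge n+k-1\), and
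\[
 n+\delta/2\le3\sum e_v+2k+2Q\le5(\mu+1).\qedhere
\]
\end{proof}

For the second inequality we order the components by their discrepancies. Let \(a_v\) be as in Lemma~\ref{lem:QG}, and put \(a_0=0\). From each of the \(s\) pairs of curves exchanged by \(\tau\), choose the one lying on the surface with the larger value of \(a_v\). If the values agree, choose either one. No curve on \(S_0\) is chosen. Let \(B'_v\subset B_v\) be the union of the chosen curves.

\begin{lemma}\label{lem:connected}
For \(v\ge1\), the curve \(B'_v\) is nonempty and connected.
\end{lemma}

\begin{proof}
Since \(Z\) is principal, the \(\QQ\)-Cartier divisor \(\sum_{w\ge0}(a_v-a_w)T_w\) is numerically equivalent to \(K_{\cZ}\) over \(\cX\). It does not contain \(T_v\), so it restricts to an ample \(\QQ\)-divisor \(A\) on \(S_v\) supported on \(B_v\). Along a curve glued to \(S_w\), the coefficient of \(A\) has the sign of \(a_v-a_w\). Write \(A=A_+-A_-\) for the positive and negative parts. Then \(B'_v\) consists of the support of \(A_+\) and some curves with coefficient zero.

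Since \(A^2>0\), we have \(A_+\ne0\). Each connected component \(A_1\) of \(A_+\) satisfies \(A_1^2\ge AA_1>0\), so \(A_+\) is connected by the Hodge index theorem. A curve \(C\) with coefficient zero satisfies \(A_+C\ge AC>0\), so it meets \(A_+\).
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{eq:QG}]
Let \(c'\) be the number of corners with both branches chosen. By Lemma~\ref{lem:connected} we may apply Proposition~\ref{prop:surface}(3) to each \(B'_v\). Summing gives
\begin{equation}\label{eq:rank}
 \sum\rho_v\ge2s-c'-\sum e_v-2k.
\end{equation}

Suppose that \(c'_p\) of these corners and \(f_p\) folds lie over \(p\). Of two branches glued together at most one is chosen, and a fold is never chosen. Hence
\[
 c_p-c'_p\ge\lceil c_p/2\rceil\ \text{ in case (C)},\qquad
 c_p-c'_p\ge\lceil(c_p-1+f_p)/2\rceil\ \text{ in case (I)}.
\]
If \(e_p=0\), Lemma~\ref{lem:local} shows that these lower bounds are at least \(2\) and \(f_p\), respectively. At every other point, including a fold of type (P), the shortfall is at most one. Therefore
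\[
 c-c'+Q\ge2z+f.
\]
Combining this with \eqref{eq:basic}, \eqref{eq:rank}, and Lemma~\ref{lem:gluing}, we obtain
\[
 2\sum e_v+Q\ge1+n-2s+2z-\ell\ge1+n-2k.
\]
By \eqref{eq:budget}, it follows that \(n\le4(\mu+1)-1\).
\end{proof}

\section{Smoothings and partial resolutions}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The smoothing is primitive by Lemma~\ref{lem:QG}. By Lemma~\ref{lem:nodes} we may assume that \(n\ge1\), and it suffices to bound \(n\) and \(n+\delta\). The inequalities \eqref{eq:QG} give \(n\le4\mu+3\) and \(n+\delta\le10\mu+10-n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the partial resolution of Proposition~\ref{prop:reduction}. If \(n=0\) at \(y_i\), there are at most two nodes. Otherwise, let \(\ell_i\) be the first Betti number of the graph \(\Gamma_i\) of \(y_i\). By Lemma~\ref{lem:nodes} and \eqref{eq:primitive}, the number \(N_i\) of nodes satisfies
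\begin{equation}\label{eq:Ni}
 N_i\le12\mu_i+7-8\ell_i.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Start from the same partial resolution, and consider a point \(y_i\) with more than two nodes. Steenbrink~\cite{Ste} proved that the null and positive parts of the intersection form of a Milnor fiber have total dimension \(2p_g\). Hence \(\mu_i\ge2p_g(y_i)\ge2\ell_i\), and \eqref{eq:Ni} gives
\[
 N_i<16(\mu_i-\ell_i+1).
\]
Delete at most \(\ell_i\) vertices from \(\Gamma_i\) to obtain a forest, and choose a root in each tree. If some tree contains at least \(16\) of the original nodes, take a vertex farthest from the root whose subtree contains at least \(16\) of them. Delete it, set its descendants aside, and repeat. There are at most \(\mu_i-\ell_i\) such steps, and every remaining component has at most \(15\) nodes. Resolve \(y_i\) and contract these components. This adds at most \(\mu_i\) exceptional curves, so the total is at most \(\mu\).

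For optimality, fix \(\mu\ge1\) and \(N\ge16\). Consider the star with central weight \(-4\) and three leaves of weight \(-3\). The singularity with this graph is taut and has a \QHD smoothing \cite{Wahl81,SSW}. Take a chain of \(\mu\) rational vertices of weight \(-(N+3)\), and join each of them to one leaf in each of \(N\) new copies of the star. The absolute value of every weight exceeds the valency, so this is the graph of a rational singularity \((X,0)\).

The graph contains \(\mu\) disjoint connected subgraphs with at least \(N\) nodes each. The minimal resolution of a partial resolution of \(X\) dominates that of \(X\), so its graph contains disjoint subdivisions of these subgraphs. If the partial resolution has fewer than \(\mu\) exceptional curves, one of the subdivisions is contracted entirely. Its image is a singular point with at least \(N\) nodes.

It remains to find a smoothing. Contract the stars to obtain \(X'\to X\). Since \(H^2(X',\Theta_{X'})=0\), the local \QHD smoothings extend to a deformation of \(X'\), whose general fiber is smooth with \(b_2=\mu\). As \(X\) is rational, this deformation blows down to a deformation of \(X\) \cite{Wahl76}. The general fiber of the latter has rational singularities. By openness of versality we can smooth them on their Artin components. The result is a smoothing of \(X\) with Milnor number at most \(\mu\). By the first assertion of the corollary and the previous paragraph, its Milnor number is exactly \(\mu\).
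\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qhd}]
In Proposition~\ref{prop:reduction}, leave the points with \(\mu_i=0\) unchanged. By Lemma~\ref{lem:nodes} and \eqref{eq:primitive}, every other point has a partial resolution with only quotient singularities and at most \(6\mu_i+4\le10\mu_i\) exceptional curves.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We use the theory of de Jong--van Straten~\cite{dJvS}. A \emph{decorated curve} is a plane curve germ with a sufficiently large integer \(l\) attached to each branch. Blow up points on each branch until the sum of its multiplicities at these points is \(l\). The exceptional curves which miss the strict transforms contract to a rational singularity. A \emph{picture deformation} is a deformation of the parametrized branches, together with marked points tending to the origin, such that in a general fiber all singular points are ordinary and marked, and each branch has total multiplicity \(l\) at the marked points. It induces a smoothing whose Milnor number is the number of marked points minus the number of branches \cite[Sections~4--5]{dJvS}.

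Let \(\lambda\) run through the cube roots of unity, and take the following seven branches:
\begin{align*}
 C&\colon x=0\quad(l=3), & C_\lambda&\colon y=\lambda x^3\quad(l=4),\\
 C_0&\colon y=0\quad(l=5), & C_\pm&\colon(y\mp x^2)^2=x^5\quad(l=8).
\end{align*}
The resulting graph has eleven vertices. The second exceptional curve is a node of weight \(-6\). Attached to it are two chains, with weights \((-3,-2)\) and \((-5,-2)\) read outwards, and two dihedral nodes of weight \(-2\). So there are three nodes.

Keep \(C\) fixed, and deform the other branches as follows:
\begin{align*}
 C_\lambda&\colon y=\lambda x(x-t)(x-t-t^2),\qquad C_0\colon y=t^4x(x-t-t^2),\\
 C_\pm&\colon\bigl(y-(x-t)(a(x-t)+t^2bx)\bigr)^2=x^2(x-t)^2\bigl(\kappa(x-t)+t^4d\bigr).
\end{align*}
Here \(a,b,\kappa,d\) are functions of \(t\) which depend on the sign. Put
\[
 P_1=(0,0),\quad P_2=(t+t^2,0),\quad P_3=(t,0),\quad P_\pm=(0,at^2),
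\]
and let \(P'_\lambda\) be the point of \(C_0\cap C_\lambda\) with \(x=t+\lambda^2t^4\). The curve \(C_\pm\) passes through the three points \(P'_\lambda\) and through \(P_2\) if
\[
 \Bigl(\lambda-t^2+b+\frac{at\lambda^2}{1+t^3\lambda^2}\Bigr)^2=\kappa\lambda^2+d
 \quad(\lambda^3=1),\qquad
 \Bigl(\frac a{1+t}+tb\Bigr)^2=\kappa+t^2d.
\]
At \(t=0\), these four equations have the solutions \((a,b,\kappa,d)=(\pm1,0,1,0)\), and the Jacobian determinant is a nonzero multiple of a Vandermonde determinant. So both solutions extend holomorphically. Comparing terms of first order gives \(d=\pm2t+O(t^2)\). Hence, for small \(t\ne0\), the curve \(C_\pm\) has exactly two singular points, which are ordinary double points at \(P_3\) and \(P_\pm\). A square root of \(\kappa(x-t)+t^4d\) is a simultaneous parameter on this family.

The incidences with the eight marked points are
\begin{align*}
 C&\colon P_1+P_++P_-, & C_\lambda&\colon P_1+P_2+P_3+P'_\lambda,\\
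 C_0&\colon P_1+P_2+\textstyle\sum_\lambda P'_\lambda, & C_\pm&\colon P_2+2P_3+2P_\pm+\textstyle\sum_\lambda P'_\lambda.
\end{align*}
The totals are \(3\), \(4\), \(5\), and \(8\), as required. For any two branches, the sum of the products of their multiplicities at these points equals their intersection number at \(t=0\). Indeed, both numbers are \(1\) for \(C\) and another smooth branch, \(2\) for \(C\) and \(C_\pm\), and \(8\) for \(C_+\) and \(C_-\). For the remaining pairs they are \(3\) if both branches are smooth, and \(4\) otherwise. So there are no other intersections and no tangencies. We have a picture deformation, and \(\mu=8-7=1\).

The numerical canonical cycle \(K\) has coefficient \(-3/2\) at the three nodes, coefficients \(-1,-1/2\) along each of the two chains, and coefficient \(-3/4\) at the other four leaves. Thus \(K^2=-10\), and \(\mu=11+K^2\). For a smoothing of a rational singularity of canonical index \(j>1\) with \(N\) exceptional curves, the cokernel of \(\omega_{\cX}^{[j]}\to\omega_X^{[j]}\) has length \(\binom j2(\mu-N-K^2)\); this is a case of Park--Shin~\cite[Theorem~8.3]{PS}. In our example the length is zero, so a generator of \(\omega_X^{[j]}\) lifts to \(\cX\). The zero divisor of the lift meets \(X\) at most at the origin, so it is empty. Hence \(K_{\cX}\) is \(\QQ\)-Cartier.
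\end{proof}

\end{document}
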